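\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{q}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}

\title{Topologically mixing $n$-expansive homeomorphisms of manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \emph{Mathematics Subject Classification}: Primary 37B05; Secondary 37B45, 37B65, 37E30.}
\keywords{Expansive, $n$-expansive, mixing, pseudo-Anosov, branched covering, shadowing.}

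\begin{document}

\begin{abstract}
Carvalho and Cordeiro asked whether a topologically mixing $n$-expansive homeomorphism can fail to be expansive. We show that this happens on closed manifolds: for every $n\geq2$, and in every dimension at least six, there is a mixing homeomorphism that is $n$-expansive and not $(n-1)$-expansive. On closed surfaces the opposite holds. Every countably expansive homeomorphism without wandering points is expansive, and hence conjugate to an Anosov or a pseudo-Anosov map. We also prove that a transitive $3$-expansive homeomorphism of a Peano continuum with the shadowing property is expansive.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

On a manifold, expansiveness is a strong constraint. The model result is the theorem of Hiraide \cite{Hi} and Lewowicz \cite{Le}: an expansive homeomorphism of a closed surface is conjugate to a linear Anosov map or to a pseudo-Anosov map. Morales \cite{Mor} relaxed expansiveness by allowing a bounded number of orbits to stay together.

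\begin{definition}
Let $f$ be a homeomorphism of a compact metric space $(X,d)$. The \emph{dynamical ball} of center $x$ and radius $c$ is
$$\Gamma(x,c)=\{y\in X\,;\ d(f^k(x),f^k(y))\leq c\ \text{ for all }k\in\Z\}.$$
We call $f$ \emph{$n$-expansive} if, for some $c>0$, no dynamical ball of radius $c$ has more than $n$ points. \emph{Expansive} means $1$-expansive.
\end{definition}

These classes are all different. Carvalho and Cordeiro \cite{CC} separated them, even among systems with the shadowing property, by attaching isolated periodic orbits to an expansive system. Artigue, Pacifico and Vieitez \cite{APV} and Artigue \cite{Art} separated them on surfaces, by means of tangencies along wandering orbits. Both mechanisms depend on a lack of transitivity. Accordingly, Question 1 of \cite{CC} asks for a topologically mixing $n$-expansive homeomorphism that is not expansive. The discussion there singles out closed manifolds, and points to a negative answer for them when the shadowing property is present.

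Our first result answers the question affirmatively on closed manifolds.

\begin{mainthm}\label{A}
For every $n\geq2$ and every $m\geq6$ there is a closed connected manifold of dimension $m$ with a topologically mixing homeomorphism that is $n$-expansive and is not $(n-1)$-expansive.
\end{mainthm}

The manifold can be chosen smooth (Remark \ref{smooth}). Branched coverings have been a source of expansive surface homeomorphisms since O'Brien and Reddy \cite{OR}. Here we use one to destroy expansiveness. In a product of two pseudo-Anosov systems we find an invariant complex curve, every neighborhood of which contains a whole orbit disjoint from the curve. In the $n$-fold covering branched along the curve, the $n$ lifts of such an orbit stay together forever. The covering has singular points. We arrange that their links are homology spheres, so that they disappear after taking the product with a torus.

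On surfaces there are no such examples, even under much weaker hypotheses (see Section \ref{def} for the definitions).

\begin{mainthm}\label{B}
Let $f$ be a homeomorphism without wandering points of a closed connected surface. The following are equivalent:
\begin{enumerate}
\item $f$ is expansive;
\item $f$ is countably expansive;
\item $f$ is cw-expansive and entropy expansive.
\end{enumerate}
In particular, if $f$ is $n$-expansive for some $n$, then it is conjugate to a linear Anosov map or to a pseudo-Anosov map.
\end{mainthm}

Two cases of this theorem were known: that of $2$-expansive homeomorphisms \cite[Theorem A]{APV}, and that of homeomorphisms with the shadowing property, due to Artigue, Carvalho, Cordeiro and Vieitez \cite{ACCV}. The examples of \cite{APV} show that wandering points cannot be allowed. In our proof the role of shadowing is taken by a fact of independent interest: for a cw-expansive surface homeomorphism without wandering points, every proper closed invariant set is totally disconnected (Proposition \ref{key}).

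We finally return to the shadowing property in arbitrary dimension. The approach suggested in \cite{CC} rested on the expectation that, on manifolds, the two-sided limit shadowing property characterizes the conjugates of transitive Anosov diffeomorphisms. This turned out to fail on the sphere \cite{cw}. What is known is that a transitive countably expansive homeomorphism with the shadowing property is expansive on its set of transitive points \cite{ACCV}. For $n\leq3$ we obtain expansiveness on the whole space.

\begin{mainthm}\label{C}
A transitive $3$-expansive homeomorphism of a Peano continuum with the shadowing property is expansive.
\end{mainthm}

Thus, for $n=2$ and $n=3$, the question of \cite{CC} has a positive answer on closed manifolds, and a negative one if the shadowing property is also required. We do not settle the following cases.

\begin{q}
Does Theorem \ref{A} hold in dimensions $3$, $4$ and $5$? Does Theorem \ref{C} hold for $n$-expansive homeomorphisms, $n\geq4$, of closed manifolds of dimension at least $3$?
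\end{q}

Section \ref{def} collects definitions and quoted results. Theorem \ref{A} is proved in Section \ref{example}, Theorem \ref{B} in Section \ref{surfaces} and Theorem \ref{C} in Section \ref{shadow}. The three proofs are independent.

\section{Definitions}\label{def}

In this section $f$ is a homeomorphism of a compact metric space $(X,d)$.

\begin{definition}
We call $f$ \emph{transitive} if, for all non-empty open sets $U$ and $V$, we have $f^k(U)\cap V\neq\emptyset$ for some $k>0$, and \emph{topologically mixing} if this holds for all large $k$. It has \emph{no wandering points} if every non-empty open set $U$ meets $f^k(U)$ for some $k>0$. In that case $U$ meets $f^k(U)$ for infinitely many $k>0$.
\end{definition}

\begin{definition}
A finite or infinite sequence $(x_k)$ is a \emph{$\delta$-pseudo-orbit} if $d(f(x_k),x_{k+1})<\delta$ for all consecutive terms. The \emph{shadowing property} means that for each $\eps>0$ there is $\delta>0$ such that every $\delta$-pseudo-orbit $(x_k)_{k\in\Z}$ is \emph{$\eps$-shadowed}, that is, some $z\in X$ satisfies $d(f^k(z),x_k)<\eps$ for all $k\in\Z$.
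\end{definition}

A \emph{continuum} is a non-empty compact connected metric space, and it is \emph{non-trivial} if it has more than one point. A \emph{Peano continuum} is a locally connected one. Limits of subcontinua of $X$ are taken in the Hausdorff metric, for which they form a compact space.

\begin{definition}
We call $f$ \emph{countably expansive} if, for some $c>0$, all the sets $\Gamma(x,c)$ are countable. We call it \emph{entropy expansive} if, for some $c>0$, they all have zero topological entropy, computed with separated sets. We call it \emph{cw-expansive} \cite{Ka1}, with constant $c>0$, if every non-trivial continuum $C$ satisfies $\diam f^k(C)>c$ for some $k\in\Z$.
\end{definition}

Non-trivial continua are uncountable, so countably expansive homeomorphisms are cw-expansive.

\begin{definition}
A continuum $C\subset X$ is \emph{stable} if $\diam f^k(C)\to0$ as $k\to+\infty$. It is \emph{unstable} if it is stable for $f^{-1}$.
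\end{definition}

Subcontinua and iterates of stable continua are stable, and so is the union of two stable continua that meet. We will use the following criterion of Artigue.

\begin{theorem}[{\cite[Theorem 6.8.5]{Dend}}]\label{cw1}
Let $f$ be a homeomorphism of a closed surface. Suppose there is $\delta>0$ such that two continua $C^s$, $C^u$ meet in at most one point whenever $\diam f^k(C^s)\leq\delta$ and $\diam f^{-k}(C^u)\leq\delta$ for all $k\geq0$. Then $f$ is expansive.
\end{theorem}

We also need some classical facts about continua, for which we refer to \cite{Ku} and \cite{Na}.
\begin{itemize}
\item[(T1)] The space of subcontinua of a continuum is connected. If a continuum $C$ meets a closed set $D$ and is not contained in it, then every component of $C\cap D$ meets $\partial D$.
\item[(T2)] If two continua cover a closed disc $D$ and are contained in it, then their intersection is connected.
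\item[(T3)] (Janiszewski) If two continua $C_1$, $C_2$ in a closed disc $D$ have disconnected intersection, then there is a non-empty open set $W\subset\inte D$ with $\partial W\subset C_1\cup C_2$.
\item[(T4)] A continuum in which any two points are separated by a third one is a \emph{dendrite}. A dendrite is locally connected, two distinct points $a$, $b$ of it are joined by a unique arc $[a,b]$, and every connected subset containing $a$ and $b$ contains $[a,b]$.
\end{itemize}

\section{Proof of Theorem \ref{A}}\label{example}

Let $P$ be the quotient of the torus $\C/(\Z+i\Z)$ by the involution $v\mapsto-v$, and write $[v]\in P$ for the class of $v\in\C$. Then $P$ is a Riemann sphere. Its \emph{corners} $e_1,\dots,e_4$ are the classes of the four fixed points of the involution. The flat metric descends to $P$, with cone angle $\pi$ at each corner.

The matrix $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ induces a homeomorphism $h$ of $P$ that permutes the corners. This is the well-known non-expansive factor of an Anosov map (see \cite[\S2.2.1]{Dend}). We use orthonormal coordinates $(s,u)$ on $\C=\R^2$ in which
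$$A(s,u)=(\lambda^{-1}s,\lambda u),\qquad\lambda>1.$$

We will use the following observation twice. A connected manifold with finitely generated fundamental group has only finitely many connected coverings of a given finite degree, up to isomorphism. A homeomorphism of the manifold permutes them, so some positive power of it lifts to a homeomorphism of any given one. Whenever we pass to a power, we replace $A$, $\lambda$ and all the maps already constructed by that power, and keep the notation.

\begin{lemma}\label{cover}
For every $p\geq3$ there are a closed connected Riemann surface $S$ and a holomorphic map $\varphi\colon S\to P$, of degree divisible by $n$, which has local degree $p$ at every point above a corner and is unbranched elsewhere. Some positive power of $h$ lifts to an expansive homeomorphism of $S$.
\end{lemma}

\begin{proof}
Choose a coordinate $x$ on $P$ in which the corners are finite. The compact Riemann surface of
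$$y^p=\frac{(x-e_1)(x-e_2)}{(x-e_3)(x-e_4)}$$
is totally ramified over the corners and unbranched elsewhere. Its genus is $p-1>0$, so it has a connected unbranched covering $S$ of degree $n$. This gives $\varphi$.

A power of $h$ lifts over the complement of the corners, and the lift extends over the punctures. It is a pseudo-Anosov homeomorphism all of whose singularities have $p\geq3$ prongs, and such maps are expansive (see \cite{Hi,Le}).
\end{proof}

Fix $p,q\geq3$ such that $p$, $q$ and $n$ are pairwise coprime. Let $\varphi_1\colon S_1\to P$ and $\varphi_2\colon S_2\to P$ be given by Lemma \ref{cover} for $p$ and for $q$. After passing to a power, $h$ has expansive lifts $g_1$ and $g_2$. We give $S_1$ and $S_2$ the lifted singular flat metrics, and $Y=S_1\times S_2$ the maximum metric. The map $g=g_1\times g_2$ is expansive and preserves the complex curve
$$B=\{(x_1,x_2)\in Y\,;\ \varphi_1(x_1)=\varphi_2(x_2)\}.$$
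This curve is smooth where the common value is not a corner. At each of the finitely many remaining points it has the local equation $z^p=w^q$.

The curve $B$ is the pull-back of the diagonal of $P\times P$. Hence it is the zero divisor of a holomorphic section $\sigma$ of $\varphi_1^*\mathcal{O}(1)\boxtimes\varphi_2^*\mathcal{O}(1)$. On a closed Riemann surface, a line bundle of degree divisible by $n$ is an $n$-th power, because the Jacobian is a divisible group. So $\sigma$ is a section of $L^{\otimes n}$ for some line bundle $\rho\colon L\to Y$. Define
$$X=\{\xi\in L\,;\ \xi^{\otimes n}=\sigma(\rho(\xi))\},$$
and from now on let $\rho$ denote the restriction to $X$. The space $X$ is compact, and we give it any compatible metric. The fibers of $\rho$ have one point over $B$ and $n$ points elsewhere.

Over the connected manifold $Y\setminus B$ the map $\rho$ is a covering. It is connected, since a small loop around a smooth point of $B$ permutes the sheets cyclically. Its total space is dense in $X$, so $X$ is connected. The quasi-projective variety $Y\setminus B$ has finitely generated fundamental group. Thus, after passing to a power, $g$ lifts to a homeomorphism of $X\setminus\rho^{-1}(B)$. The lift extends uniquely to a bijection $F\colon X\to X$ with
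$$\rho\circ F=g\circ\rho.$$
If $\xi_i\to\xi\in\rho^{-1}(B)$, then every accumulation point of $(F(\xi_i))$ lies in the one-point fiber over $g(\rho(\xi))$. So $F$ is continuous, and it is a homeomorphism. We now verify its properties and then turn $X$ into a manifold.

\begin{enumerate}
\item \emph{$F$ is $n$-expansive.}\medskip

Let $c_0$ be an expansivity constant of $g$. Choose $c>0$ such that $d(\xi,\xi')\leq c$ implies $d(\rho(\xi),\rho(\xi'))\leq c_0$. Then $\Gamma(\xi,c)$ is contained in the fiber of $\rho$ through $\xi$, which has at most $n$ points.

\medskip
\item \emph{$F$ is not $(n-1)$-expansive.}\medskip

Let $\eps>0$. Since $X$ is compact and the fibers over $B$ are points, there is $\theta\in(0,\frac18)$ such that $\diam\rho^{-1}(y)\leq\eps$ whenever $d(y,B)\leq\theta$. It is enough to find $y\notin B$ with
\begin{equation}\label{near}
d(g^k(y),B)\leq\theta\qquad\text{for all }k\in\Z.
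\end{equation}
Indeed, the $n$ points of $\rho^{-1}(y)$ then lie in one dynamical ball of radius $\eps$.

Let $Q=[0,\theta]^2$, in the coordinates $(s,u)$. The maps $(s,u)\mapsto[(s,u)]$ and $(s,u)\mapsto[(s,-u)]$ send the simply connected set $Q\setminus\{0\}$ into the complement of the corners. So they lift to $S_1$ and $S_2$, respectively, and the lifts extend continuously to $0$. We obtain $\alpha=(\alpha_1,\alpha_2)\colon Q\to Y$ with
$$\varphi_1(\alpha_1(s,u))=[(s,u)],\qquad\varphi_2(\alpha_2(s,u))=[(s,-u)].$$
As $\theta<\frac18$, these two classes coincide only if $(s,u)=\pm(s,-u)$. Therefore $\alpha(s,u)\in B$ if and only if $su=0$.

Let $y=\alpha(\theta,\theta)$, so that $y\notin B$. The path $s\mapsto\alpha(s,\theta)$ joins a point of $B$ to $y$. Each of its two coordinates is a lift of a stable segment of length $\theta$, and the image of that coordinate under $g_i^k$ has length $\lambda^{-k}\theta$. Since $B$ is invariant, this gives \eqref{near} for $k\geq0$. The path $u\mapsto\alpha(\theta,u)$ gives it in the same way for $k\leq0$.

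\medskip
\item \emph{After passing to a power, $F$ is topologically mixing.}\medskip

Passing to a power does not affect the proofs of (1) and (2). Let $X^\circ$ consist of the points of $X$ lying above a pair $(x_1,x_2)\notin B$ such that neither $\varphi_1(x_1)$ nor $\varphi_2(x_2)$ is a corner. This set is open, dense and invariant. It is connected, being the complement of a complex curve in the connected complex manifold $X\setminus\rho^{-1}(B)$.

The projection to $P\times P$ gives $X^\circ$ local coordinates $(s,u)\in\R^2\times\R^2$, well defined up to translations and changes of sign. They define invariant stable and unstable foliations with local product structure, along which $F$ multiplies lengths by $\lambda^{-1}$ and $\lambda$. The periodic points of $h\times h$ are dense and the projection has finite fibers, so the periodic points of $F$ are dense in $X^\circ$. After passing to a power, there is a fixed point $o\in X^\circ$, with a product box centered at $o$ in which $F(s,u)=(\lambda^{-1}s,\lambda u)$.

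The rest is the usual argument for Anosov maps. Let $W$ be the unstable leaf of $o$ and let $N\subset X^\circ$ be an open product box that meets $W$. The local stable leaf of any periodic point $z\in N$ meets $W$. Iterating the intersection point by multiples of the period, we get $z\in\overline W$. Thus $N\subset\overline W$. The closure of $W$ in $X^\circ$ is therefore open, and $W$ is dense. Likewise the stable leaf of $o$ is dense.

Given non-empty open sets $U,V\subset X$, there are then $i,j\geq0$ and points $(s,0)\in F^i(U)$ and $(0,u)\in F^{-j}(V)$ in the box at $o$. For all large $k$ we have
$$(s,\lambda^{-k}u)\in F^i(U),\qquad F^k(s,\lambda^{-k}u)=(\lambda^{-k}s,u)\in F^{-j}(V).$$
So $F^{i+k+j}(U)$ meets $V$ for all large $k$.

\medskip
\item \emph{$M=X\times\T^{m-4}$ is a closed topological manifold.}\medskip

Away from the singular points of $B$, the space $X$ has local equation $t^n=1$ or $t^n=z$ in $\C^3$, and is a manifold of real dimension four. Above a singular point of $B$ the equation is
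$$t^n=z^p-w^q.$$
A neighborhood of such a point is the open cone over the Brieskorn manifold $\Sigma=\Sigma(p,q,n)$. Since the exponents are pairwise coprime, $\Sigma$ is an integral homology $3$-sphere \cite{Br}.

The double suspension theorem of Cannon and Edwards \cite{Can} states that the double suspension of a homology $3$-sphere is homeomorphic to $S^5$. The product of $\R$ with the open cone over $\Sigma$ is an open subset of the double suspension of $\Sigma$, so it is a manifold. Hence $X\times\R$ is a $5$-manifold, and $M$ is a closed connected $m$-manifold.
\end{enumerate}

Since $m-4\geq2$, the torus $\T^{m-4}$ has a hyperbolic automorphism $A'$, which is expansive and mixing. The homeomorphism $f=F\times A'$ of $M$ is mixing by (3). In the maximum metric, its small dynamical balls are the products of those of $F$ with single points. By (1) and (2), $f$ is $n$-expansive and is not $(n-1)$-expansive. \qed

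\begin{remark}\label{smooth}
Take $(p,q)=(n+1,n+2)$ if $n$ is odd, and $(p,q)=(3n-1,3n+1)$ if $n$ is even. Then $\Sigma(p,q,n)$ bounds a compact contractible smooth manifold, by Casson and Harer \cite{CH}. Replacing a cone neighborhood of each singular point of $X$ by such a manifold, we obtain a closed smooth $4$-manifold $X'$ and a cell-like map $X'\times\T^{m-4}\to M$. A cell-like map between closed manifolds of dimension at least five is a limit of homeomorphisms \cite{Si}. So, for these exponents, $M$ has a smooth structure. We make no claim about the smoothness of $f$.
\end{remark}

\section{Stable continua on surfaces}\label{surfaces}

Throughout this section $S$ is a closed connected surface with a Riemannian metric, and $f\colon S\to S$ is a cw-expansive homeomorphism, with constant $c$, that has no wandering points. These hypotheses also hold for $f^{-1}$, so each statement about stable continua has an unstable counterpart. Theorem \ref{B} will follow from the next proposition.

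\begin{proposition}\label{horse}
If $f$ is not expansive, then for every $\eps>0$ some dynamical ball of radius $\eps$ is uncountable and has positive topological entropy.
\end{proposition}

We start with standard consequences of cw-expansiveness, which go back to Kato \cite{Ka1}.

\begin{lemma}\label{kato}
There is $\delta_0>0$ such that the following hold.
\begin{enumerate}
\item For each $\eps\in(0,c]$ there is $\delta\in(0,\delta_0]$ such that, if $C$ is a continuum, $k>0$, and both $C$ and $f^k(C)$ have diameter at most $\delta$, then $\diam f^j(C)\leq\eps$ for $0\leq j\leq k$.
\item If a continuum $C$ is not stable, then $\diam f^k(C)>\delta_0$ for all large $k$. Among the stable continua of diameter at most $\delta_0$, the convergence $\diam f^k(C)\to0$ is uniform.
\item If $C_i$ and $f^{k_i}(C_i)$ are continua of diameter at most $\delta_0$, with $k_i\to+\infty$ and $C_i\to C$, then $C$ is stable. In particular, a limit of stable continua of diameter at most $\delta_0$ is stable.
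\item A continuum that is both stable and unstable is a point.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness of the space of subcontinua, for each $\eta>0$ there is $L$ such that every continuum $C$ satisfies
\begin{equation}\label{unif}
\diam f^j(C)\leq c\ \text{ for }|j|\leq L\quad\Longrightarrow\quad\diam C<\eta.
\end{equation}
Given $\eps\in(0,c]$, take $L$ for $\eta=\eps$. Choose $\delta$ so that the iterates $f^j$, $|j|\leq L$, send sets of diameter at most $\delta$ to sets of diameter less than $\eps$. If the conclusion of (1) failed for $C$, then (T1) would give a subcontinuum $C'$ with $\max_{0\leq j\leq k}\diam f^j(C')=\eps$. By the choice of $\delta$ the maximum is attained at some $j$ with $L<j<k-L$. This contradicts \eqref{unif}.

Let $\delta_0$ be the value of $\delta$ for $\eps=c$. Any smaller value of $\delta$ also works, so (1) is proved. By \eqref{unif}, the continua whose forward iterates all have diameter at most $c$ are stable, uniformly. Together with (1) for $\eps=c$, this gives (2) and (3). In (4), all the iterates have diameter at most $c$ by (1), so the continuum is a point.
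\end{proof}

We decrease $\delta_0$ so that closed balls of radius at most $\delta_0$ are discs. We will use that \emph{no stable or unstable continuum has interior points}. This holds for every cw-expansive homeomorphism of a non-trivial Peano continuum (\cite{Ka2,RH}, see also \cite[\S2.3]{Dend}).

\begin{definition}
Let $D$ be a closed ball of radius at most $\delta_0/2$. The \emph{stable plaque} of $x\in D$ is the union of all the stable continua that contain $x$ and are contained in $D$. \emph{Unstable plaques} are defined in the same way.
\end{definition}

The closure of the stable plaque of $x$ is a limit of finite unions of stable continua through $x$, so it is stable by Lemma \ref{kato}(3). Hence the stable plaques are stable continua, and they partition $D$. For the same reason, lying in the same stable plaque is a closed relation. Let
$$\pi\colon D\to T$$
be the quotient map. The space $T$ is a continuum. Since the fibers of $\pi$ are connected, the preimage of any continuum is a continuum. Decompositions of this kind and their quotients are studied by Artigue in \cite{Dend}. We include a proof of the property we need.

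\begin{lemma}\label{dendrite}
Every stable plaque meets $\partial D$, and $T$ is a dendrite.
\end{lemma}

\begin{proof}
Fix finitely many closed discs such that every ball of radius $\delta_0/2$ contains one of them. None of them is unstable, so for large $k$ their images under $f^{-k}$ have diameter greater than $\delta_0$. Let $x\in D$ and let $B_k$ be the closed ball of radius $\delta_0/2$ centered at $f^k(x)$. For large $k$ the continuum $f^{-k}(B_k)$ is not contained in $D$. By (T1), the component of $x$ in $f^{-k}(B_k)\cap D$ meets $\partial D$. A limit of these components is a stable continuum joining $x$ to $\partial D$, by Lemma \ref{kato}(3).

Now let $P_0\neq P_1$ be stable plaques and choose $x_i\in P_i\cap\partial D$. These points divide $\partial D$ into two closed arcs $I^+$ and $I^-$. The continua $\pi^{-1}(\pi(I^\pm))$ cover $D$, so their intersection is connected by (T2). It is a union of plaques and contains the disjoint closed sets $P_0$ and $P_1$. Hence it contains a third plaque $P_2$.

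The continuum $P_2$ meets both components of $\partial D\setminus\{x_0,x_1\}$, so it separates $x_0$ from $x_1$ in $D$. The components of $D\setminus P_2$ are open in $D$ and are unions of plaques. Therefore $\pi(P_2)$ separates $\pi(P_0)$ from $\pi(P_1)$ in $T$, and (T4) applies.
\end{proof}

The next proposition is the only place where the absence of wandering points is used. It plays a role similar to that of Oliveira's lemma on invariant continua of area-preserving maps \cite{Ol}.

\begin{proposition}\label{key}
A closed invariant set that contains a non-trivial continuum is equal to $S$.
\end{proposition}

\begin{proof}
Suppose that $\Lambda\neq S$ is such a set. If $\Lambda$ has interior points, then $\partial\Lambda$ separates $S$, so it also contains a non-trivial continuum. Replacing $\Lambda$ by $\partial\Lambda$ if necessary, we assume that $\Lambda$ is nowhere dense.

We may also assume that $\Lambda$ contains a non-trivial unstable continuum. Indeed, take a non-trivial continuum $C\subset\Lambda$ of diameter at most $\delta_0$. If $C$ is stable, replace $f$ by $f^{-1}$. If it is not, then $f^k(C)$ has a subcontinuum of diameter $\delta_0$ for all large $k$, and a limit of these subcontinua is unstable by Lemma \ref{kato}(3).

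A non-trivial unstable continuum contains arbitrarily many pairwise disjoint non-trivial subcontinua, and none of them is stable. Applying a large iterate, we see that $\Lambda$ contains arbitrarily many pairwise disjoint unstable continua of diameter $\delta_0/4$. By compactness there are two sequences $K_i$, $K_i'$ of such continua, with $K_i\cap K_i'=\emptyset$, that have a common limit $K$. The continuum $K$ is unstable and has diameter $\delta_0/4$.

Let $D$ be the closed ball of radius $\delta_0/2$ centered at a point of $K$. Since $K$ is not stable, $\pi(K)$ contains two distinct points $a$ and $b$. Choose distinct interior points $t_1$, $t_2$ of the arc $[a,b]$ and let $P_j=\pi^{-1}(t_j)$. The points $a$ and $b$ lie in different components of $T\setminus\{t_j\}$, and these components are open. So we can fix $i$ such that $K_i$ and $K_i'$ are contained in $D$ and each of them meets both $P_1$ and $P_2$.

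The continua $K_i\cup P_1\cup P_2$ and $K_i'\cup P_1\cup P_2$ intersect in the disconnected set $P_1\cup P_2$. By (T3) there is a non-empty open set $W\subset D$ with
$$\partial W\subset\Lambda\cup P_1\cup P_2.$$
As $\Lambda$ is nowhere dense, there is a closed disc $E\subset W\setminus\Lambda$. The sets $f^k(P_j)$ meet $\Lambda$ and their diameters tend to zero. Hence $E$ is disjoint from $\partial f^k(W)$ for all large $k$.

On the other hand, $E$ meets $f^k(E)\subset f^k(W)$ for infinitely many $k>0$, because there are no wandering points. Since $E$ is connected, $E\subset f^k(W)$ for infinitely many $k>0$. For these $k$ we have $\diam f^{-k}(E)\leq\delta_0$. By Lemma \ref{kato}(2) the disc $E$ is an unstable continuum, which is impossible.
\end{proof}

We can now prove Proposition \ref{horse}. A failure of expansiveness produces a small region bounded by a stable and an unstable continuum. By Proposition \ref{key}, some iterate of a band of stable plaques enters that region. It then has to fold, and the fold creates a horseshoe.

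\begin{proof}[Proof of Proposition \ref{horse}]
Assume $\eps\leq c$ and let $\delta$ be given by Lemma \ref{kato}(1).

\smallskip
\noindent\textbf{Step 1: the region.} By Theorem \ref{cw1} and Lemma \ref{kato}(2), there are a stable continuum $C^s$ and an unstable continuum $C^u$, of diameter at most $\delta/4$, with at least two common points. Their intersection is disconnected by Lemma \ref{kato}(4). Let $D'\subset D$ be the closed balls of radii $\delta/4$ and $\delta/2$ centered at a common point. Plaques and the map $\pi$ will refer to $D$.

By (T3) there is a non-empty open set $G\subset\inte D'$ with $\partial G\subset C^s\cup C^u$. Plaques are closed and nowhere dense, so there is $z\in G$ that lies neither in the stable plaque containing $C^s$ nor in the unstable plaque containing $C^u$. An unstable continuum in $D$ through $z$ cannot meet $C^u$. Consequently:
\begin{itemize}
\item[$(*)$] every unstable continuum in $D$ that contains $z$ and is not contained in $G$ meets $C^s$.
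\end{itemize}

Let $a=\pi(C^s)$ and $b=\pi(z)$, so that $a\neq b$. Choose a non-trivial subarc $J$ of $[a,b]\setminus\{a,b\}$ and identify it with the interval $[0,3]$. For $I\subset J$ write $Z(I)=\pi^{-1}(I)$, and for $t\in J$ write $Z(t)=\pi^{-1}(t)$. If $I$ is a non-trivial closed interval, then $Z(I)$ is a continuum that contains several plaques, so it is not stable.

\smallskip
\noindent\textbf{Step 2: the band enters the region.} Consider the set of all limits of sequences $f^{k_i}(x_i)$ with $x_i\in Z([1,2])$ and $k_i\to+\infty$. It is closed and invariant. By Lemma \ref{kato}(2) it contains a continuum of diameter at least $\delta_0$. So it contains $z$, by Proposition \ref{key}. Since stable plaques shrink uniformly, there are $k_i\to+\infty$ and $t_i\in[1,2]$ such that
$$f^{k_i}(Z(t_i))\to\{z\}.$$

The set
$$H_i=\{t\in J\,;\ f^{k_i}(Z(t))\not\subset\inte D'\}=\pi\big(Z(J)\setminus f^{-k_i}(\inte D')\big)$$
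is compact. For large $i$ it does not contain $t_i$. It also meets both $[0,1]$ and $[2,3]$, by Lemma \ref{kato}(2). Let $r_i<t_i<s_i$ be the points of $H_i$ nearest to $t_i$ on each side.

Then $f^{k_i}$ maps $Z((r_i,s_i))$ into $D'$. By compactness, the plaques $Z(r_i)$ and $Z(s_i)$ meet the closure of $Z((r_i,s_i))$. So their images under $f^{k_i}$ meet $D'$, and the diameters of these images tend to zero. Therefore, for large $i$,
\begin{equation}\label{inside}
f^{k_i}(Z([r_i,s_i]))\subset D.
\end{equation}

After passing to a subsequence, the continua $f^{k_i}(Z([r_i,t_i]))$ and $f^{k_i}(Z([t_i,s_i]))$ converge to continua $K^-$ and $K^+$ in $D$. These are unstable by Lemma \ref{kato}(3). Each of them contains $z$ and a point outside $\inte D'$. By $(*)$, both meet $C^s$. So both $\pi(K^-)$ and $\pi(K^+)$ contain $a$ and $b$, and hence $J$.

\smallskip
\noindent\textbf{Step 3: the fold.} For $t\in[r_i,s_i]$, the set $f^{k_i}(Z(t))$ is a stable continuum in $D$, so it lies in a single plaque. Thus $f^{k_i}$ induces a continuous map
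$$\gamma_i\colon[r_i,s_i]\to T,\qquad\gamma_i(\pi(x))=\pi(f^{k_i}(x)).$$
Let $U_a$ and $U_b$ be the components of $T\setminus J$ that contain $a$ and $b$. They are open. By Step 2 we can fix a large $i$ such that $\gamma_i(t_i)\in U_b$ and both $\gamma_i([r_i,t_i])$ and $\gamma_i([t_i,s_i])$ meet $U_a$. We now drop the index $i$.

The union of $U_a\cup U_b$ with either of these two images is connected and contains $a$ and $b$, so it contains $J$ by (T4). Since $U_a$ and $U_b$ are disjoint from $J$, each image contains $J$. As $\gamma(t)\notin J$, the compact sets
$$J_0=[r,t]\cap\gamma^{-1}(J)\qquad\text{and}\qquad J_1=[t,s]\cap\gamma^{-1}(J)$$
are disjoint subsets of $J$, and $\gamma$ maps each of them onto $J$.

By compactness, for every sequence $\omega=(\omega_j)_{j\geq0}$ of zeros and ones there is $\tau_\omega\in J$ such that $\gamma^j(\tau_\omega)\in J_{\omega_j}$ for all $j\geq0$. Since $\pi(K^+)\supset J$, we can choose $x_\omega\in K^+\cap Z(\tau_\omega)$. Then
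\begin{equation}\label{itinerary}
f^{jk}(x_\omega)\in Z(J_{\omega_j})\subset Z([r,s])\qquad\text{for all }j\geq0.
\end{equation}

By \eqref{inside} and Lemma \ref{kato}(1), we have $\diam f^l(Z([r,s]))\leq\eps$ for $0\leq l\leq k$. So the forward orbits of the points $x_\omega$ stay within $\eps$ of one another. The same holds for their backward orbits, by Lemma \ref{kato}(1), because $K^+$ is unstable and has diameter at most $\delta$. Hence all the points $x_\omega$ lie in the dynamical ball of radius $\eps$ centered at any one of them.

Finally, the compact sets $Z(J_0)$ and $Z(J_1)$ are a positive distance apart. By \eqref{itinerary}, this dynamical ball is uncountable and has entropy at least $\frac1k\log2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Clearly (1) implies (2) and (3). Under either (2) or (3) the homeomorphism is cw-expansive and does not satisfy the conclusion of Proposition \ref{horse}, so it is expansive. The last assertion follows from \cite{Hi,Le}.
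\end{proof}

\section{Proof of Theorem \ref{C}}\label{shadow}

Let $f$ be a transitive homeomorphism of a non-trivial Peano continuum $X$, with the shadowing property, whose dynamical balls of radius $c$ have at most three points. These hypotheses also hold for $f^{-1}$. Fix $w_0\in X$. Since $\Gamma(w_0,c)$ is finite, there is $\eps\in(0,c/2)$ with
$$\Gamma(w_0,\eps)=\{w_0\}.$$
The bound of three points is used only in the following lemma. Its proof splices pseudo-orbits, in the spirit of \cite[Section 4]{CC}.

\begin{lemma}\label{onesided}
After replacing $f$ by $f^{-1}$ if necessary, the following holds. For every $r>0$ there are $\beta(r)>0$ and $L(r)\in\N$ such that, if
$$d(f^j(x),f^j(y))\leq\eps\ \text{ for }0\leq j\leq k\qquad\text{and}\qquad d(f^k(x),f^k(y))<\beta(r),$$
then $d(f^j(x),f^j(y))\leq r$ for $L(r)\leq j\leq k$.
\end{lemma}

\begin{proof}
Suppose that the statement fails for both $f$ and $f^{-1}$. We may assume that it fails with the same $r$. Take $0<\eta<\min\{r/2,c/4\}$, and $\delta>0$ such that every $\delta$-pseudo-orbit is $\eta$-shadowed.

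The failure for $f$ gives points $x_l$, $y_l$ and integers $l\leq j_l\leq k_l$ with the following properties. The orbits of $x_l$ and $y_l$ are within $\eps$ of each other at times $0,\dots,k_l$. They are more than $r$ apart at time $j_l$, and less than $1/l$ apart at time $k_l$. We may assume that $f^{j_l}(x_l)\to a$ and $f^{j_l}(y_l)\to b$. Then $d(f^j(a),f^j(b))\leq\eps$ for all $j\leq0$. For large $l$ we have $j_l<k_l$, and
\begin{align*}
&\dots,f^{-2}(a),f^{-1}(a),\ f^{j_l}(x_l),\dots,f^{k_l-1}(x_l),\ f^{k_l}(x_l),\\
&\dots,f^{-2}(b),f^{-1}(b),\ f^{j_l}(y_l),\dots,f^{k_l-1}(y_l),\ f^{k_l}(x_l)
\end{align*}
are left-infinite $\delta$-pseudo-orbits with the same last point. Their corresponding terms are within $\eps$ of each other, and some are more than $r$ apart.

In the same way, using uniform continuity, the failure for $f^{-1}$ gives two right-infinite $\delta$-pseudo-orbits of $f$ with the same first point and with the same two properties. By transitivity, a finite $\delta$-pseudo-orbit leads from the common last point of the first pair to the common first point of the second pair.

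Concatenating, we obtain four $\delta$-pseudo-orbits indexed by $\Z$. Any two of them are within $\eps$ of each other at all times, and more than $r$ apart at some time. Choose a point that $\eta$-shadows each one. These four points are distinct because $2\eta<r$. They lie in one dynamical ball of radius $c$ because $\eps+2\eta<c$. This is a contradiction.
\end{proof}

We assume from now on that the conclusion of Lemma \ref{onesided} holds for $f$. Choose $\delta_1\in(0,\eps/2)$ such that every $\delta_1$-pseudo-orbit is $\frac\eps2$-shadowed, and let $B(x,\delta_1)$ denote the open ball.

\begin{proposition}\label{bracket}
For every $x\in X$ and $w\in B(x,\delta_1)$ there is a unique point $z=h_x(w)$ such that
\begin{enumerate}
\item $d(f^j(z),f^j(x))\leq\eps/2$ for all $j<0$;
\item $d(f^j(z),f^j(w))\leq\eps/2$ for all $j\geq0$;
\item $d(f^j(z),f^j(w))\leq r$ for all $r>0$ and all $j\geq L(r)$.
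\end{enumerate}
The map $h_x\colon B(x,\delta_1)\to X$ is continuous.
\end{proposition}

\begin{proof}
Shadowing the past of $x$ followed by the future of $w$ gives a point $z$ that satisfies (1) and (2). Suppose first that the forward orbit of $w$ is dense. We argue as in \cite[Section 2]{ACCV}. Since $X$ has no isolated points, $f^{k_i}(w)\to w_0$ for some $k_i\to+\infty$. By (2), every accumulation point of $(f^{k_i}(z))$ belongs to $\Gamma(w_0,\eps)=\{w_0\}$. So $d(f^{k_i}(z),f^{k_i}(w))\to0$, and Lemma \ref{onesided} gives (3).

Points with dense forward orbit are dense in $X$, and (1)--(3) are closed conditions on the pair $(w,z)$. By compactness, a solution $z$ exists for every $w\in B(x,\delta_1)$.

Let $z$ and $z'$ be two solutions. Their orbits are within $\eps$ of each other at all times and are forward asymptotic. Lemma \ref{onesided}, applied to $f^{-L(r)}(z)$ and $f^{-L(r)}(z')$ with $k$ large, gives $d(z,z')\leq r$ for every $r>0$. So $z=z'$. The map $h_x$ has closed graph and $X$ is compact, so $h_x$ is continuous.
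\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Since $X$ is a Peano continuum, there is $\delta_2\in(0,\delta_1)$ such that any two points $x$, $y$ with $d(x,y)\leq\delta_2$ lie in a continuum contained in $B(x,\delta_1)$. We show that $\delta_2$ is an expansivity constant.

Let $y\in\Gamma(x,\delta_2)$ and $k>0$. Join $f^k(x)$ to $f^k(y)$ by a continuum $E_k\subset B(f^k(x),\delta_1)$. By the uniqueness in Proposition \ref{bracket}, the map $h_{f^k(x)}$ fixes both $f^k(x)$ and $f^k(y)$. Hence
$$C_k=f^{-k}\big(h_{f^k(x)}(E_k)\big)$$
is a continuum that contains $x$ and $y$. By Proposition \ref{bracket}(1), every $z\in C_k$ satisfies $d(f^j(z),f^j(x))\leq\eps/2$ for all $j<k$. The limit of a convergent subsequence of $(C_k)$ is therefore a continuum that contains $x$ and $y$ and lies in $\Gamma(x,\eps/2)$. This dynamical ball is finite, so $x=y$.
\end{proof}

\begin{thebibliography}{99}

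\bibitem{Art} A. Artigue, \emph{Robustly N-expansive surface diffeomorphisms}, Discrete Contin. Dyn. Syst. \textbf{36} (2016), 2367--2376.

\bibitem{Dend} A. Artigue, \emph{Dendritations of surfaces}, Ergodic Theory Dynam. Systems \textbf{38} (2018), 2860--2912; arXiv:1801.08783.

\bibitem{ACCV} A. Artigue, B. Carvalho, W. Cordeiro and J. Vieitez, \emph{Countably and entropy expansive homeomorphisms with the shadowing property}, Proc. Amer. Math. Soc. \textbf{150} (2022); arXiv:1906.08831.

\bibitem{cw} A. Artigue, B. Carvalho, W. Cordeiro and J. Vieitez, \emph{Continuum-wise hyperbolicity}, arXiv:2011.08147.

\bibitem{APV} A. Artigue, M. J. Pacifico and J. Vieitez, \emph{N-expansive homeomorphisms on surfaces}, Commun. Contemp. Math. \textbf{19} (2017); arXiv:1311.5505.

\bibitem{Br} E. Brieskorn, \emph{Beispiele zur Differentialtopologie von Singularit\"aten}, Invent. Math. \textbf{2} (1966), 1--14.

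\bibitem{Can} J. W. Cannon, \emph{Shrinking cell-like decompositions of manifolds. Codimension three}, Ann. of Math. \textbf{110} (1979), 83--112.

\bibitem{CC} B. Carvalho and W. Cordeiro, \emph{N-expansive homeomorphisms with the shadowing property}, J. Differential Equations \textbf{261} (2016), 3734--3755; arXiv:1604.00704.

\bibitem{CH} A. Casson and J. Harer, \emph{Some homology lens spaces which bound rational homology balls}, Pacific J. Math. \textbf{96} (1981), 23--36.

\bibitem{Hi} K. Hiraide, \emph{Expansive homeomorphisms of compact surfaces are pseudo-Anosov}, Osaka J. Math. \textbf{27} (1990), 117--162.

\bibitem{Ka1} H. Kato, \emph{Continuum-wise expansive homeomorphisms}, Canad. J. Math. \textbf{45} (1993), 576--598.

\bibitem{Ka2} H. Kato, \emph{Concerning continuum-wise fully expansive homeomorphisms of continua}, Topology Appl. \textbf{53} (1993), 239--258.

\bibitem{Ku} K. Kuratowski, \emph{Topology}, Vol. II, Academic Press, 1968.

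\bibitem{Le} J. Lewowicz, \emph{Expansive homeomorphisms of surfaces}, Bol. Soc. Brasil. Mat. \textbf{20} (1989), 113--133.

\bibitem{Mor} C. A. Morales, \emph{A generalization of expansivity}, Discrete Contin. Dyn. Syst. \textbf{32} (2012), 293--301.

\bibitem{Na} S. B. Nadler, Jr., \emph{Continuum Theory: An Introduction}, Marcel Dekker, 1992.

\bibitem{OR} T. O'Brien and W. Reddy, \emph{Each compact orientable surface of positive genus admits an expansive homeomorphism}, Pacific J. Math. \textbf{35} (1970), 737--741.

\bibitem{Ol} F. Oliveira, \emph{On the generic existence of homoclinic points}, Ergodic Theory Dynam. Systems \textbf{7} (1987), 567--595.

\bibitem{RH} J. Rodriguez Hertz, \emph{There are no stable points for continuum-wise expansive homeomorphisms}, arXiv:math/0208102.

\bibitem{Si} L. C. Siebenmann, \emph{Approximating cellular maps by homeomorphisms}, Topology \textbf{11} (1972), 271--294.

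\end{thebibliography}

\end{document}
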